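\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\XX}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sol}{\mathcal S}
\DeclareMathOperator{\sgn}{sgn}

\title[Uniqueness of nonlinear eigenfunctions]{Uniqueness of nonlinear eigenfunctions of Sobolev embeddings of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a critical point of the quotient $\|x^{(r)}\|_p/\|x\|_q$ on an interval, with positive critical value, is determined up to a factor by its number of zeros. This holds for every order $r$, all exponents $1<p,q<\infty$, and all boundary conditions that require some of the derivatives to vanish at the endpoints. It extends to $p<q$ the uniqueness theorem of Buslaev and Tikhomirov. In particular the extremals of the corresponding Sobolev inequalities are unique, and they are symmetric if the boundary conditions are. We also classify the periodic critical points and find the odd Bernstein widths of the periodic Sobolev classes for $p\le q$.
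\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many extremal problems for functions of one variable are governed by the quotient
$$R(x)=\|x^{(r)}\|_p/\|x\|_q .$$
Its minimum gives the sharp constant in a Sobolev inequality, and its higher critical values compute widths of Sobolev classes. For $p=q=2$ the critical points are the eigenfunctions of a differential operator of order $2r$. By classical oscillation theory they are determined by their number of zeros, see \cite{GK}, \cite{El}. The goal of this paper is to show that the same is true for all $1<p,q<\infty$.

In 1985 A. Pinkus \cite{Pi} developed an oscillation theory for $p=q$ and used it to compute widths. In 1990 A. P. Buslaev and V. M. Tikhomirov \cite{BT} considered arbitrary exponents. They constructed critical points with a prescribed number of zeros, proved their uniqueness for $p\ge q$, and expressed the Kolmogorov widths in this range by the critical values. For $p<q$ their comparison argument does not give uniqueness. The results for this range, such as Buslaev's theorem on Bernstein widths \cite{Bu}, are therefore stated in terms of the extreme critical values among all solutions with $n$ zeros, see also \cite{EL}. Oscillation properties alone cannot decide the question. They persist in the presence of a weight, and with a weight uniqueness fails already for $r=1$, $p=2<q$, by an example of Moore and Nehari \cite{MoN}. We settle the uniqueness problem in Theorem \ref{thm:main}.

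Several special cases have been studied by other methods. For $r=1$ the equation can be integrated \cite{DM}. The case $r=2$ with hinged ends is treated in \cite{BL}. For $p=2$ the equation is the Emden--Fowler equation of order $2r$. Its nodal solutions were constructed in \cite{Ry}, and the uniqueness of positive solutions of the Dirichlet problem was studied for small orders in \cite{Da}, \cite{CS}. The symmetry of extremals in Sobolev inequalities of higher order has been established case by case, see the survey \cite{NS}. The odd Bernstein widths of the periodic classes were found for $p=q$ in \cite{BMN}. To our knowledge, for $p<q$ and general $r$, neither the uniqueness nor these widths were known.

Our proof of Theorem \ref{thm:main} is based on two ways of computing the conserved energy of a solution. Integration over the interval shows that the energy depends only on the critical value. A count of sign changes shows that, at an endpoint, the energy is a strictly increasing function of the boundary data, and that the boundary data of any two solutions of the same equation are ordered. Hence critical values are simple and critical points are nondegenerate. We then deform $(p,q)$ to $(2,2)$.

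The count of sign changes goes back to Budan and Fourier. It was used for two-term linear equations by Elias \cite{El} and for cyclic feedback systems by Mallet-Paret and Smith \cite{MS}, whose recurrence argument we apply in the periodic case. Proving nondegeneracy by a Pohozaev identity and then continuing in an exponent is a familiar strategy for ground states of elliptic equations, see for instance \cite{Li}, \cite{FL}.

\section{Set-up and statement of results}

Let $r\ge1$ be an integer, let $1<p,q<\infty$, and let $p'=p/(p-1)$. All functions are real valued. We put
$$\phi(t)=|t|^{p'-2}t,\qquad \psi(t)=|t|^{q-2}t .$$
Let $\Gamma_0,\Gamma_1$ be arbitrary subsets of $\{0,\dots,r-1\}$. Denote by $W_\Gamma$ the space of $x\in W^r_p(0,1)$ such that
\begin{equation}\label{eq:bcx}
x^{(i)}(a)=0\qquad\text{for } a\in\{0,1\},\ i\in\Gamma_a .
\end{equation}
Let $\PP$ be the space of polynomials of degree less than $r$ in $W_\Gamma$, and let $d=\dim\PP$.

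By an \emph{eigenfunction} we mean a critical point $x$ of $R$ on $W_\Gamma\setminus\{0\}$ with $R(x)>0$. Put $y=|x^{(r)}|^{p-2}x^{(r)}$. Integration by parts shows that $x\ne0$ is an eigenfunction if and only if $x,y\in C^r[0,1]$ and, for some $\lambda>0$,
\begin{equation}\label{eq:system}
x^{(r)}=\phi(y),\qquad y^{(r)}=(-1)^r\lambda\,\psi(x),
\end{equation}
with \eqref{eq:bcx} and the natural boundary conditions
\begin{equation}\label{eq:bcy}
y^{(r-1-i)}(a)=0\qquad\text{for } a\in\{0,1\},\ i\in\{0,\dots,r-1\}\setminus\Gamma_a .
\end{equation}
In this case $\lambda=\|x^{(r)}\|_p^p/\|x\|_q^q$. The main result of this paper is the following.

\begin{thm}\label{thm:main}
For every integer $n\ge d$ there is an eigenfunction $x_n$ with exactly $n$ zeros in $(0,1)$, and it is unique up to a nonzero constant factor. There are no other eigenfunctions. The zeros of $x_n$ in $(0,1)$ are simple.

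Moreover, the critical values $\Lambda_n=R(x_n)$ depend continuously on $(p,q)$ and satisfy
$$\Lambda_d<\Lambda_{d+1}<\cdots,\qquad \Lambda_n\to\infty .$$
\end{thm}

The theorem covers clamped, hinged and free ends in any combination. It also covers the initial conditions $\Gamma_0=\{0,\dots,r-1\}$, $\Gamma_1=\emptyset$.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item If $d=0$, then equality in the sharp inequality $\|x\|_q\le\Lambda_0^{-1}\|x^{(r)}\|_p$ on $W_\Gamma$ holds only for the multiples of $x_0$.
\item If $\Gamma_0=\Gamma_1$, then $x_n(1-t)=(-1)^nx_n(t)$. In particular the extremals of the embedding $\mathring W^r_p(0,1)\subset L_q(0,1)$ are symmetric about $t=1/2$.
\item Let $q\ne2$. For every $n\ge0$ the problem
$$(-1)^ru^{(2r)}=|u|^{q-2}u,\qquad u^{(i)}(0)=u^{(i)}(1)=0\quad(0\le i<r),$$
has exactly one pair $\pm u$ of solutions with $n$ zeros in $(0,1)$.
\end{enumerate}
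\end{cor}

\begin{proof}
For (1), the minimum of $R$ is attained because the embedding is compact, and it is the least critical value. For (2), $x_n(1-t)$ is an eigenfunction with the same norm and the same number of zeros. Hence it equals $\pm x_n(t)$, and the sign is determined by the $n$ sign changes. For (3), take $p=2$. Multiplying $x$ by $c>0$ multiplies $\lambda$ by $c^{2-q}$, so exactly one such $c$ gives $\lambda=1$.
\end{proof}

\subsection{The periodic case}
Let $\T=\R/2\pi\Z$. The \emph{periodic eigenfunctions} are the critical points of $R$ on $W^r_p(\T)\setminus\{0\}$ with $R>0$. They correspond to the nonzero $2\pi$-periodic solutions of \eqref{eq:system} with $\lambda>0$.

\begin{thm}\label{thm:periodic}
There is a periodic eigenfunction $s$ that is odd, is positive on $(0,\pi)$, and satisfies $s(t+\pi)=-s(t)$. The periodic eigenfunctions are exactly the functions $c\,s(nt+\tau)$, where $c>0$, $\tau\in\R$ and $n=1,2,\dots$. Their critical values are $n^r\Lambda_*$, where $\Lambda_*=R(s)$.
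\end{thm}

The \emph{Bernstein width} $b_m$ of the class $\{u\in W^r_p(\T):\|u^{(r)}\|_p\le1\}$ in $L_q(\T)$ is the supremum of the radii of the $(m+1)$-dimensional balls centered at $0$ that it contains. That is,
$$b_m=\sup_{E}\ \inf\{1/R(u):\ u\in E \text{ nonconstant}\},$$
where $E$ runs over the subspaces of $W^r_p(\T)$ of dimension $m+1$.

\begin{thm}\label{thm:widths}
If $1<p\le q<\infty$, then $b_{2n-1}=n^{-r}\Lambda_*^{-1}$ for all $r,n\ge1$.
\end{thm}

\subsection{Notation and conventions}
We call $(x,y,\lambda)$ a \emph{normalized solution} if it satisfies \eqref{eq:bcx}, \eqref{eq:system}, \eqref{eq:bcy}, $\lambda>0$ and $\|x\|_q=1$. Then $\lambda=R(x)^p$. We denote by $\Sol_n(p,q)$ the set of normalized solutions for which $x$ has exactly $n$ zeros in $(0,1)$.

To a pair $(x,y)$ we associate the vector
$$z=(z_0,\dots,z_{2r-1})=(x,x',\dots,x^{(r-1)},y,y',\dots,y^{(r-1)}).$$
The vector associated to a pair $(\xi,\eta)$ is denoted by $w$. We extend the indices to $\Z$ by $z_{i+2r}=(-1)^rz_i$. The conditions \eqref{eq:bcx} and \eqref{eq:bcy} then read
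\begin{equation}\label{eq:bcz}
z_i(a)=0\qquad\text{for } a\in\{0,1\},\ i\in Z_a,
\end{equation}
where $Z_a\subset\{0,\dots,2r-1\}$ contains exactly one index of each pair $\{i,2r-1-i\}$. Let $e_i$ be the number of endpoints $a$ with $i\in Z_a$. Thus $e_0+\dots+e_{2r-1}=2r$.

We write $S(f)$ for the number of sign changes of $f$, disregarding zeros and null sets. On $\T$ they are counted cyclically. We use Rolle's theorem in the following form. If $f$ is absolutely continuous and nonconstant on $[0,1]$ and vanishes at $e$ of the endpoints, then
\begin{equation}\label{eq:rolle}
S(f')\ge S(f)+e-1 .
\end{equation}
On $\T$ we have $S(f')\ge S(f)$.

\section{Cyclic curves}

In this section we isolate the sign structure that is common to the solutions of \eqref{eq:system}, to their differences, and to the solutions of the linearized system. The main result is Proposition \ref{prop:signs}.

\begin{defi}
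A \emph{cyclic curve} on an interval $J$ is a locally absolutely continuous map $z:J\to\R^{2r}\setminus\{0\}$ such that $\sgn z_i'=\sgn z_{i+1}$ almost everywhere, for every $i$. It is \emph{admissible} if $J=[0,1]$ and \eqref{eq:bcz} holds.
\end{defi}

We call $t$ \emph{regular} if no component of $z(t)$ vanishes. For regular $t$ we put
$$N(t)=\#\{i\in\{0,\dots,2r-1\}:\ z_i(t)z_{i+1}(t)<0\}.$$

\begin{lemma}\label{lem:N}
For a cyclic curve the nonregular points are isolated, and $N$ is nonincreasing. If two consecutive components vanish at an interior point $t_0$, then $N$ drops strictly at $t_0$.
\end{lemma}

\begin{proof}
Fix $t_0$. The nonzero components of $z(t_0)$ cut the cycle of indices into blocks. A block consists of $i<j$ with $z_i(t_0)z_j(t_0)\ne0$ and of the $g=j-i-1$ indices between them, whose components vanish at $t_0$.

Near $t_0$ the function $z_j$ has constant sign, so $z_{j-1}$ is strictly monotone. We continue by descending induction, on each side of $t_0$ separately. Just to the right of $t_0$ the functions $z_{i+1},\dots,z_j$ are nonzero and have the same sign. Just to the left they are nonzero and alternate in sign. Thus nonregular points are isolated.

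To the right of $t_0$ the block contributes $1$ to $N$ if $z_i(t_0)z_j(t_0)<0$, and $0$ otherwise. To the left it contributes at least $g$. If $g=0$, the two contributions are equal. Hence the contribution never increases, and it drops if $g\ge2$.
\end{proof}

\begin{prop}\label{prop:signs}
Let $z$ be an admissible cyclic curve.
\begin{enumerate}
\item No two consecutive components vanish at a point of $(0,1)$.
\item For $a\in\{0,1\}$ and $i\in\{0,\dots,2r-1\}\setminus Z_a$ we have $z_i(a)\ne0$.
\item The $r$ nonzero numbers among $z_0(0),\dots,z_{2r-1}(0)$ alternate in sign.
\item $(-1)^{r-i}z_i(0)z_{2r-i}(0)\ge0$ for $1\le i\le r-1$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the proof of Lemma \ref{lem:N}. Just to the right of $0$, the number $N$ is at most the number of nonzero components of $z(0)$, which is at most $r$. Just to the left of $1$, it is at least the number of zero components of $z(1)$, which is at least $r$. Since $N$ is nonincreasing, $N\equiv r$ and all these inequalities are equalities. This gives (1), (2) and (3).

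For (4), suppose that $z_i(0)$ and $z_{2r-i}(0)$ are both nonzero. The indices $i,\dots,2r-1-i$ form $r-i$ pairs, so exactly $r-i$ of them lie outside $Z_0$. By (3), the sign changes $r-i$ times between $z_i(0)$ and $z_{2r-i}(0)$.
\end{proof}

\section{Energy of eigenfunctions}

For two functions $f,g\in W^r_1(0,1)$ and $0\le i\le r$ we put
$$h_i(f,g)=(-1)^{r-i}f^{(i)}g^{(r-i)} .$$
The difference $h_{i+1}-h_i$ is the derivative of $(-1)^{r-1-i}f^{(i)}g^{(r-1-i)}$. Therefore, if $f$ satisfies \eqref{eq:bcx} and $g$ satisfies \eqref{eq:bcy}, then
\begin{equation}\label{eq:green}
\int_0^1h_0(f,g)=\int_0^1h_1(f,g)=\dots=\int_0^1h_r(f,g).
\end{equation}
We also have the telescoping identity
\begin{equation}\label{eq:telescope}
\frac{d}{dt}\sum_{i=1}^{r-1}h_i(f,g)=-f^{(r)}g'-(-1)^rf'g^{(r)} .
\end{equation}
The \emph{energy} of a solution of \eqref{eq:system} is
$$H=\frac{\lambda|x|^q}{q}+\frac{|y|^{p'}}{p'}+\sum_{i=1}^{r-1}h_i(x,y).$$

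\begin{lemma}\label{lem:energy}
The energy of a normalized solution is constant and equals
\begin{equation}\label{eq:poho}
H=\Bigl(r+\frac1q-\frac1p\Bigr)\lambda>0 .
\end{equation}
The vector $z$ is an admissible cyclic curve, and
\begin{equation}\label{eq:H0}
H=\frac{\lambda|z_0(0)|^q}{q}+\frac{|z_r(0)|^{p'}}{p'}+\sum_{i=1}^{r-1}|z_i(0)\,z_{2r-i}(0)| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:system} and \eqref{eq:telescope}, $H'=0$. We have $h_0(x,y)=\lambda|x|^q$ and $h_r(x,y)=|y|^{p'}$. By \eqref{eq:green} every $h_i(x,y)$ has integral $\lambda$. Integrating $H$ over $[0,1]$ gives \eqref{eq:poho}.

Since $H>0$, the vector $z$ never vanishes, and by \eqref{eq:system} it is a cyclic curve. Finally, \eqref{eq:H0} follows from (4) of Proposition \ref{prop:signs}.
\end{proof}

\subsection{Zeros}\label{ss:zeros}
Let $(x,y,\lambda)$ be a normalized solution. By Lemma \ref{lem:N} each $z_i$ has finitely many zeros. By (1) of Proposition \ref{prop:signs}, each zero of $z_i$ in $(0,1)$ is a sign change, and the zeros of $x$ and $y$ in $(0,1)$ are simple.

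The orders of vanishing at the endpoints depend only on $\Gamma_0,\Gamma_1$. Indeed, let $k_a\le r$ be the least nonnegative integer not in $\Gamma_a$. Then $x^{(k_a)}(a)\ne0$. For $k_a<r$ this is (2) of Proposition \ref{prop:signs}. For $k_a=r$ we have $r-1\in Z_a$, hence $r\notin Z_a$ and $x^{(r)}(a)=\phi(y(a))\ne0$. In the same way $y$ vanishes at $a$ exactly to the order $l_a\le r$ imposed by \eqref{eq:bcy}.

\begin{rmk}\label{rmk:stable}
Suppose that $x$ has $n$ zeros in $(0,1)$, that $f_\nu\to x$ in $C^r[0,1]$, and that the $f_\nu$ satisfy \eqref{eq:bcx}. By Taylor's formula, for large $\nu$ the function $f_\nu$ has exactly $n$ zeros $\tau_{j,\nu}$ in $(0,1)$, they converge to the zeros of $x$, and
$$|f_\nu(t)|\ge c\,t^{k_0}(1-t)^{k_1}\prod_{j=1}^n|t-\tau_{j,\nu}|$$
with $c>0$ independent of $\nu$. The same holds for $y$, with \eqref{eq:bcy} and $l_0,l_1$.
\end{rmk}

\begin{lemma}\label{lem:bounds}
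Let $(x,y,\lambda)\in\Sol_n(p,q)$. Then each $z_i$ has at most $n+2r$ zeros in $(0,1)$. Moreover $\lambda\ge1$ and $\|z_i\|_\infty\le\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:rolle}, $S(z_{i+1})\ge S(z_i)+e_i-1$. The sum of these $2r$ inequalities is an equality, so each of them is an equality. This gives the first claim.

It also gives $S(z_i)+e_i\ge1$. Hence $z_i$ vanishes somewhere in $[0,1]$, and $\|z_i\|_\infty\le\|z_i'\|_1$. Therefore, for $0\le i<r$,
$$\|x^{(i)}\|_\infty\le\|x^{(r)}\|_1\le\lambda^{1/p},\qquad \|y^{(i)}\|_\infty\le\lambda\|\psi(x)\|_1\le\lambda .$$
The first inequality with $i=0$, together with $\|x\|_q=1$, shows that $\lambda\ge1$.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{prop:compact}
Let $(x_\nu,y_\nu,\lambda_\nu)$ be normalized solutions for exponents $(p_\nu,q_\nu)\to(p,q)\in(1,\infty)^2$. Suppose that either the $\lambda_\nu$ or the numbers of zeros of the $x_\nu$ are bounded. Then a subsequence converges in $C^r\times C^r\times\R$ to a normalized solution for $(p,q)$.
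\end{prop}

\begin{proof}
If the $\lambda_\nu$ are bounded, the claim follows from Lemma \ref{lem:bounds}, the Arzel\`a--Ascoli theorem and \eqref{eq:system}. So it suffices to bound $\lambda$ on $\Sol_n(p,q)$, locally uniformly in $(p,q)$.

We use the following observation. Suppose that each of $f,f',\dots,f^{(r)}$ is monotone and has constant sign on an interval $J$. Then on the middle third of $J$
\begin{equation}\label{eq:third}
|f^{(j)}|\le C(r,|J|)\,\|f\|_{L_1(J)},\qquad 0\le j\le r .
\end{equation}
Indeed, for $t$ in the middle third we have $|f^{(j)}|\ge|f^{(j)}(t)|$ on an adjacent interval of length $|J|/3$. Integrate $f^{(j)}$ against a nonnegative bump function supported in this interval, and integrate by parts $j$ times.

By Lemma \ref{lem:bounds} there is an interval $J$, of length depending only on $n$ and $r$, on which no $z_i$ vanishes. The observation applies to $x$ and to $y$ on $J$ and on its subintervals. Since $\|x\|_1\le1$, the functions $x,\dots,x^{(r)}$ are bounded on the middle third $J'$ of $J$. Hence so is $y$. Applying \eqref{eq:third} to $y$ on $J'$, we bound $y,\dots,y^{(r)}$ at the midpoint of $J$. Thus all the $h_i(x,y)$, $0\le i\le r$, are bounded at this point. So $H$ is bounded, and by \eqref{eq:poho} so is $\lambda$.
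\end{proof}

\section{Differences of solutions}

The functions $\phi$ and $\psi$ need not be Lipschitz at $0$, and $x$ and $y$ may vanish to high order at the endpoints. In this section we show that these singularities are integrable on the relevant space.

Let $\XX$ be the Banach space of pairs $(\xi,\eta)\in C^{r-1}[0,1]\times C^{r-1}[0,1]$ that satisfy \eqref{eq:bcx} and \eqref{eq:bcy}. Put
$$\rho(t)=t^{(k_0-1)^+}(1-t)^{(k_1-1)^+},\qquad \sigma(t)=t^{(l_0-1)^+}(1-t)^{(l_1-1)^+}.$$
By Taylor's formula, for $(\xi,\eta)\in\XX$,
\begin{equation}\label{eq:weights}
|\xi|\le C\rho\,\|\xi\|_{C^{r-1}},\qquad|\eta|\le C\sigma\,\|\eta\|_{C^{r-1}} .
\end{equation}

Let $(x,y,\lambda)$ be a normalized solution and let $(\tilde x,\tilde y)\in\XX$. We define the \emph{difference quotients} $A,B$ by
$$\phi(\tilde y)-\phi(y)=A\,(\tilde y-y),\qquad\psi(\tilde x)-\psi(x)=B\,(\tilde x-x),$$
with $A=\phi'(y)$ where $\tilde y=y$, and $B=\psi'(x)$ where $\tilde x=x$. They are positive almost everywhere.

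\begin{lemma}\label{lem:quotients}
The functions $\sigma A$ and $\rho B$ are integrable.

Suppose that normalized solutions $(x_\nu,y_\nu,\lambda_\nu)$ for $(p_\nu,q_\nu)\to(p,q)$ converge to $(x,y,\lambda)$ in $\XX\times\R$, and that $(\tilde x_\nu,\tilde y_\nu)\to(x,y)$ in $\XX$. Then the corresponding difference quotients satisfy
$$\sigma A_\nu\to\sigma\phi'(y),\qquad\rho B_\nu\to\rho\psi'(x)\qquad\text{in } L_1(0,1).$$
\end{lemma}

\begin{proof}
We treat $B$, the argument for $A$ being the same. If $q\ge2$, then $B$ is bounded in terms of $\|x\|_\infty$ and $\|\tilde x\|_\infty$. If $q<2$, we use the elementary inequality
\begin{equation}\label{eq:elementary}
|\psi(\beta)-\psi(\alpha)|\le2|\alpha|^{q-2}|\beta-\alpha|,\qquad\alpha\ne0,
\end{equation}
which gives $B\le2|x|^{q-2}$. Near an interior zero $\tau$ of $x$ the function $\rho|x|^{q-2}$ is $O(|t-\tau|^{q-2})$. Near an endpoint $a$ with $k_a\ge1$ it is $O(|t-a|^{k_a(q-1)-1})$. Both exponents exceed $-1$, which proves the first claim.

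By \eqref{eq:system}, $x_\nu\to x$ in $C^r$. By Remark \ref{rmk:stable} the above estimates hold uniformly for large $\nu$. Hence $\rho B_\nu$ is bounded in $L_{1+\varepsilon}$ for some $\varepsilon>0$. Since $B_\nu\to\psi'(x)$ wherever $x\ne0$, the second claim follows from Vitali's theorem.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $A,B$ be positive almost everywhere, with $\sigma A,\rho B\in L_1(0,1)$. Suppose that $(\xi,\eta)\in\XX$ is nonzero, that $\xi,\eta\in W^r_1(0,1)$, and that
$$\xi^{(r)}=A\eta,\qquad\eta^{(r)}=(-1)^rB\xi .$$
Then the associated vector $w$ is an admissible cyclic curve.
\end{lemma}

\begin{proof}
We only have to show that $w$ never vanishes. On $(0,1)$ it solves a linear system with locally integrable coefficients, so it has no zero there.

Suppose that $w(0)=0$, and put $M(t)=\max_{[0,t]}|w|$. For $t\le1/2$ Taylor's formula gives $|\xi(t)|\le C\rho(t)M(t)$ and $|\eta(t)|\le C\sigma(t)M(t)$. Hence
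$$M(t)\le C\int_0^t(1+\sigma A+\rho B)\,M .$$
By Gronwall's lemma $w=0$ on $[0,1/2]$, a contradiction. The other endpoint is treated in the same way.
\end{proof}

\section{Proof of Theorem \ref{thm:main}. Part I}

We show that the critical values are simple and that the eigenfunctions are nondegenerate. Both proofs compare the formulas \eqref{eq:poho} and \eqref{eq:H0}.

\begin{prop}\label{prop:simple}
Two normalized solutions with the same $p$, $q$ and $\lambda$ coincide up to sign.
\end{prop}

\begin{proof}
Let $z$ and $\tilde z$ be their vectors. By (2) and (3) of Proposition \ref{prop:signs}, after changing the sign of $\tilde z$ we may assume that $\sgn z_i(0)=\sgn\tilde z_i(0)$ for all $i$.

Suppose that $w=\tilde z-z$ is not zero. By Lemmas \ref{lem:quotients} and \ref{lem:linear}, applied with the coefficients $A$ and $\lambda B$, it is an admissible cyclic curve. So Proposition \ref{prop:signs} applies to $w$ as well. After exchanging $z$ and $\tilde z$ if necessary, $\sgn w_i(0)=\sgn z_i(0)$ for all $i$. This means that
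$$|\tilde z_i(0)|>|z_i(0)|>0\qquad\text{for all } i\in\{0,\dots,2r-1\}\setminus Z_0 .$$
At least one term of \eqref{eq:H0} is nonzero, so the energy of $\tilde z$ is strictly larger than that of $z$. This contradicts \eqref{eq:poho}.
\end{proof}

\begin{prop}\label{prop:nondeg}
Let $(x,y,\lambda)$ be a normalized solution. Suppose that $(\xi,\eta,\mu)\in\XX\times\R$, with $\xi,\eta\in W^r_1(0,1)$, satisfies
\begin{equation}\label{eq:linearized}
\begin{gathered}
\xi^{(r)}=\phi'(y)\eta,\qquad\eta^{(r)}=(-1)^r\bigl(\lambda\psi'(x)\xi+\mu\psi(x)\bigr),\\
\int_0^1\psi(x)\xi=0 .
\end{gathered}
\end{equation}
Then $(\xi,\eta,\mu)=0$.
\end{prop}

\begin{proof}
We divide the proof into three steps.

\smallskip\noindent\textbf{1. The eigenvalue is stationary.}
We have $h_0(\xi,y)=\lambda\psi(x)\xi$, which has integral zero. By \eqref{eq:green} all the $h_i(\xi,y)$ have integral zero. Now
$$h_r(\xi,y)=(p'-1)\phi(y)\eta=(p'-1)\,h_r(x,\eta).$$
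So, again by \eqref{eq:green}, all the $h_i(x,\eta)$ have integral zero. Since
$$h_0(x,\eta)=\lambda(q-1)\psi(x)\xi+\mu|x|^q,$$
we conclude that $\mu=0$.

\smallskip\noindent\textbf{2. The energy is stationary.}
Consider the variation of the energy,
\begin{equation}\label{eq:Hdot}
\dot H=\lambda\psi(x)\xi+\phi(y)\eta+\sum_{i=1}^{r-1}\bigl(h_i(\xi,y)+h_i(x,\eta)\bigr).
\end{equation}
It is continuous on $[0,1]$. It is locally absolutely continuous on $(0,1)$, because the zeros of $x$ and $y$ there are simple. By \eqref{eq:telescope}, the derivative of the sum in \eqref{eq:Hdot} equals
\begin{multline*}
-\xi^{(r)}y'-(-1)^r\xi'y^{(r)}-x^{(r)}\eta'-(-1)^rx'\eta^{(r)}\\
=-\bigl(\phi(y)\eta\bigr)'-\lambda\bigl(\psi(x)\xi\bigr)' .
\end{multline*}
Thus $\dot H$ is constant. By Step 1 its integral is zero, so $\dot H(0)=0$.

\smallskip\noindent\textbf{3. The signs at the endpoint.}
Suppose that $(\xi,\eta)\ne0$. By Lemma \ref{lem:linear}, with $A=\phi'(y)$ and $B=\lambda\psi'(x)$, the vector $w$ is an admissible cyclic curve. After changing its sign we may assume that $\sgn w_i(0)=\sgn z_i(0)$ for all $i$. Then, at $t=0$, every term of \eqref{eq:Hdot} has the sign of the corresponding term of $H$. These terms are nonnegative and not all zero, by Lemma \ref{lem:energy}. Hence $\dot H(0)>0$, contrary to Step 2.
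\end{proof}

\section{Proof of Theorem \ref{thm:main}. Part II}

We now count the solutions, first in the linear case and then by continuation in $(p,q)$.

\subsection{The linear case}
The following result is classical, see \cite{GK}, \cite{El}. We include a proof that covers all our boundary conditions.

\begin{lemma}\label{lem:22}
Theorem \ref{thm:main}, apart from the continuity statement, holds for $p=q=2$.
\end{lemma}

\begin{proof}
Let $L=(-1)^rd^{2r}/dt^{2r}$, with the boundary conditions $f^{(i)}(a)=0$ for $i\in Z_a$. This is the self-adjoint operator of the form $\|f^{(r)}\|_2^2$ on $W_\Gamma$. It has compact resolvent and kernel $\PP$. By Proposition \ref{prop:simple} its positive eigenvalues $\theta_1<\theta_2<\cdots$ are simple. Let $f_j$ be the eigenfunctions and put $n_j=S(f_j)$. We have to show that $n_j=d+j-1$.

Applying \eqref{eq:rolle} $2r$ times, we get $S(f)\le S(Lf)$ whenever $f$ is in the domain of $L$ and $Lf\ne0$. Let $E_j$ be the span of $\PP$ and $f_1,\dots,f_j$, so that $\dim E_j=d+j$.

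Choose $d+j$ points at which the evaluations are linearly independent on $E_j$, and prescribe alternating values there. This gives $f\in E_j$ with $S(f)\ge d+j-1$. After a small perturbation, the coefficient $c$ of $f_j$ in $f$ is nonzero. Then $\theta_j^{-\nu}L^\nu f\to cf_j$ in $C^r$, and Remark \ref{rmk:stable} gives
\begin{equation}\label{eq:lower}
n_j\ge d+j-1 .
\end{equation}

Next divide $[0,1]$ into $d+j$ intervals. There is a nonzero function $g$ that is constant on each of them and orthogonal to $E_{j-1}$. Let $m\ge j$ be the least index for which $g$ is not orthogonal to $f_m$. The operator $L$ is invertible on $\PP^\perp$, and $\theta_m^\nu L^{-\nu}g$ converges in $L_2$ to a nonzero multiple of $f_m$. Hence $n_m\le S(g)\le d+j-1$. By \eqref{eq:lower} applied to $m$, we get $m=j$ and $n_j=d+j-1$.
\end{proof}

\subsection{Continuation}

\begin{prop}\label{prop:continuation}
Let $u=(x,y,\lambda)$ be a normalized solution for $(p,q)$. Then for every sufficiently small ball $U$ about $u$ in $\XX\times\R$, and for all exponents close enough to $(p,q)$, there is exactly one normalized solution in $U$.
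\end{prop}

\begin{proof}
\textbf{1. Uniqueness.}
Suppose that $u_\nu\ne\tilde u_\nu$ are normalized solutions for the same exponents $(p_\nu,q_\nu)\to(p,q)$, and that both sequences tend to $u$. Put
$$(\xi_\nu,\eta_\nu,\mu_\nu)=(\tilde u_\nu-u_\nu)/\|\tilde u_\nu-u_\nu\| .$$
Writing $\psi_\nu$ for the function $\psi$ with exponent $q_\nu$, we have
$$\xi_\nu^{(r)}=A_\nu\eta_\nu,\qquad\eta_\nu^{(r)}=(-1)^r\bigl(\lambda_\nu B_\nu\xi_\nu+\mu_\nu\psi_\nu(\tilde x_\nu)\bigr).$$
By \eqref{eq:weights} and Lemma \ref{lem:quotients} the right-hand sides are uniformly integrable. Hence a subsequence converges in $\XX\times\R$ to an element $(\xi,\eta,\mu)$ of norm one, and this element satisfies the differential equations in \eqref{eq:linearized}. Dividing the identity $\int(|\tilde x_\nu|^{q_\nu}-|x_\nu|^{q_\nu})=0$ by $\|\tilde u_\nu-u_\nu\|$ and passing to the limit, we get $\int\psi(x)\xi=0$. This contradicts Proposition \ref{prop:nondeg}.

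\smallskip\noindent\textbf{2. Existence.}
Consider the linear boundary value problem
$$\xi^{(r)}-\eta=f,\qquad\eta^{(r)}+(-1)^r\xi=g,\qquad(\xi,\eta)\in\XX .$$
For $f=g=0$ formula \eqref{eq:green} gives $\int\eta^2=-\int\xi^2$, so the only solution is zero. Hence the problem has a bounded solution operator $G:L_1\times L_1\to\XX$, which is compact on $C^0\times C^0$. Define a map of $\XX\times\R$ to itself by
$$K(x,y,\lambda)=\Bigl(G\bigl(\phi(y)-y,\ (-1)^r(\lambda\psi(x)+x)\bigr),\ \lambda+1-\int_0^1|x|^q\Bigr).$$
It is continuous and compact, jointly with the parameters $(p,q)$ in a compact set. Its fixed points with $\lambda>0$ are the normalized solutions.

By \eqref{eq:weights} and Lemma \ref{lem:quotients}, applied to the constant sequence $u_\nu=u$, the map $K$ is Fr\'echet differentiable at $u$. The kernel of $I-K'(u)$ consists of the solutions of \eqref{eq:linearized}, so it is trivial.

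We use the Leray--Schauder index theorem, see e.g. \cite{KZ}: if a compact continuous map $K$ is Fr\'echet differentiable at a fixed point $u$ and $I-K'(u)$ is injective, then $u$ is an isolated fixed point of index $\pm1$. By the homotopy invariance of the degree, $K$ has a fixed point in $U$ for all nearby exponents.
\end{proof}

\subsection{End of the proof}
Fix $n\ge0$. By Remark \ref{rmk:stable}, the number of zeros of $x$ is locally constant on the set of all normalized solutions, with varying exponents. By Propositions \ref{prop:compact} and \ref{prop:continuation}, the set $\Sol_n(p,q)$ is therefore finite and its cardinality is locally constant on $(1,\infty)^2$. By Lemma \ref{lem:22} this cardinality is $2$ for $n\ge d$ and $0$ for $n<d$. The two solutions differ by sign. Their zeros are simple by subsection \ref{ss:zeros}.

Compactness and uniqueness show that $\Lambda_n$ is continuous in $(p,q)$. By Proposition \ref{prop:simple} the difference $\Lambda_{n+1}-\Lambda_n$ never vanishes. It is positive at $(2,2)$, hence everywhere. Finally, if the $\Lambda_n$ were bounded, a subsequence of the normalized $x_n$ would converge in $C^r$ to an eigenfunction, by Proposition \ref{prop:compact}. This is impossible by Remark \ref{rmk:stable}. The proof of Theorem \ref{thm:main} is complete. \qed

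\section{Periodic eigenfunctions}

In this section we prove Theorem \ref{thm:periodic}. We construct $s$ by reflection, and then compare an arbitrary periodic eigenfunction with a rescaled copy of $s$.

Let $\Gamma_0=\Gamma_1$ consist of the even integers in $\{0,\dots,r-1\}$. Then $Z_0=Z_1$ consists of the even integers in $\{0,\dots,2r-1\}$. A polynomial in $\PP$ is odd about both endpoints, hence periodic, hence zero. So $d=0$.

Take the eigenfunction $x_0$ that is positive on $(0,1)$ and rescale it to $[0,\pi]$. The system \eqref{eq:system} is invariant under the reflection $z_i(t)\mapsto(-1)^{i+1}z_i(-t)$. Reflecting about $0$ and $\pi$, we obtain an odd periodic eigenfunction $s$. By Corollary \ref{cor:main} we have $s(\pi-t)=s(t)$, so $s(t+\pi)=-s(t)$.

Let $\lambda_s$ be the value of $\lambda$ for $s$. For $c,\gamma>0$ the function
\begin{equation}\label{eq:rescaled}
\tilde x(t)=c\,s(\gamma t+\tau)
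\end{equation}
gives a solution of \eqref{eq:system} on $\R$ with $\lambda=\lambda_sc^{p-q}\gamma^{rp}$. In particular all the functions listed in the theorem are periodic eigenfunctions, and their critical values are $n^r\Lambda_*$.

Conversely, let $(x,y,\lambda)$ be a periodic solution with $\lambda>0$ and $x\ne0$. Formula \eqref{eq:green} holds over a period, so the energy is a positive constant, as in Lemma \ref{lem:energy}. Hence $z$ is a cyclic curve on $\R$. The function $N$ is periodic and nonincreasing, so it is constant. By Lemma \ref{lem:N} the zeros of $x$ and $y$ are simple.

Since $\int_\T\psi(x)=0$, the maximum of $x$ is positive. Let it be attained at $t_0$. In \eqref{eq:rescaled} we choose $c$ so that $\max\tilde x=\max x$, then $\gamma$ so that $\tilde x$ has the same $\lambda$ as $x$, and then $\tau$ so that $\tilde x$ attains its maximum at $t_0$. The difference $w=\tilde z-z$ satisfies
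$$w_0(t_0)=w_1(t_0)=0 .$$
It solves a linear system whose coefficients are the difference quotients $A$ and $\lambda B$. These are locally integrable by \eqref{eq:elementary}, because the zeros of $x$ and $y$ are simple. So either $w=0$, or $w$ is a cyclic curve on $\R$.

In the second case, by Lemma \ref{lem:N}, the function $N$ of $w$ drops strictly at $t_0$. Let $t_1<t_0$ be a regular point of $w$. By Dirichlet's approximation theorem there are $T_\nu\in2\pi\Z$, $T_\nu\to+\infty$, such that $\gamma T_\nu\to0$ modulo $2\pi$. Then $w(t_1+T_\nu)\to w(t_1)$. Hence $N(t_1+T_\nu)=N(t_1)$ for large $\nu$, which is impossible since $N$ is nonincreasing and drops at $t_0$.

Thus $x=\tilde x$. The least period of $s$ is $2\pi$, so $\gamma$ is an integer. This ends the proof. \qed

\section{Bernstein widths}

We prove Theorem \ref{thm:widths}. The lower bound adapts the comparison argument of \cite{Pi}, \cite{Bu}. The upper bound uses the classification given by Theorem \ref{thm:periodic}.

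\subsection{The lower bound}
Let $x(t)=s(nt)$, with the corresponding $y$ and $\lambda$. By Rolle's theorem on $\T$, all the components of $z$ have the same number of sign changes, namely $2n$. The zeros of $y$ therefore divide $\T$ into arcs $I_1,\dots,I_{2n}$ on which $x^{(r)}$ has alternating signs.

Let $E$ be the space of $u\in W^r_p(\T)$ such that $u^{(r)}=c_jx^{(r)}$ on $I_j$, with constants $c_j$. The $c_j$ are subject to the single condition $\sum_jc_j\int_{I_j}x^{(r)}=0$, and $E$ contains the constants. So $\dim E=2n$.

Let $u$ minimize $1/R$ among the nonconstant elements of $E$. We normalize it so that $\max_j|c_j|=1$ and $c_{j_0}=1$ for some $j_0$. Put $\kappa=\|u\|_q^q/\|u^{(r)}\|_p^p$. Then
$$\int_\T\psi(u)\,\xi=\kappa\int_\T|u^{(r)}|^{p-2}u^{(r)}\xi^{(r)}\qquad\text{for all }\xi\in E .$$
Taking $\xi=1$, we see that there is a periodic function $v$ with $v^{(r)}=(-1)^r\psi(u)$. The left-hand side equals $\int_\T v\,\xi^{(r)}$. After adding a constant to $v$, which plays the role of a Lagrange multiplier, we obtain
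$$\int_{I_j}v\,x^{(r)}=\kappa\,|c_j|^{p-2}c_j\int_{I_j}|x^{(r)}|^p,\qquad j=1,\dots,2n .$$

Suppose that $\kappa<1/\lambda$, and put $g=y/\lambda-v$. Then $\int_{I_j}g\,x^{(r)}>0$ for every $j$, so $S(g)\ge2n$. On the other hand $g^{(r)}=(-1)^r(\psi(x)-\psi(u))$, and by Rolle's theorem
$$S(g)\le S(x-u)\le S\bigl((x-u)^{(r)}\bigr)\le2n-2 .$$
The last inequality holds because $(x-u)^{(r)}=(1-c_j)x^{(r)}$ on $I_j$, where $1-c_j\ge0$ and $1-c_{j_0}=0$. This contradiction shows that $\kappa\ge1/\lambda$.

Since $\|u^{(r)}\|_p\le\|x^{(r)}\|_p$ and $p\le q$, we conclude that
$$R(u)^{-q}=\kappa\,\|u^{(r)}\|_p^{p-q}\ge\lambda^{-1}\|x^{(r)}\|_p^{p-q}=R(x)^{-q}.$$
Thus $b_{2n-1}\ge n^{-r}\Lambda_*^{-1}$.

\subsection{The upper bound}
Let $L^0_p$ be the space of functions in $L_p(\T)$ with mean zero, and let $M$ be its unit sphere. For $f\in L_p^0$ denote by $Pf$ the periodic solution of $u^{(r)}=f$ with the least $L_q$ norm. It is characterized by $\int_\T\psi(Pf)=0$. The map $P$ is odd, and it sends weakly convergent sequences to uniformly convergent ones.

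The function $\Phi(f)=\|Pf\|_q^q$ is even and of class $C^1$, with $\Phi'(f)h=q\int_\T\psi(Pf)\,Ph$. It is positive and bounded on $M$. A point $f\in M$ is critical for $\Phi|_M$ if and only if $Pf$ is a periodic eigenfunction. By Theorem \ref{thm:periodic} the critical values are the numbers $(k^r\Lambda_*)^{-q}$, $k\ge1$. The critical set at each of these levels is a single circle of translates, on which $f\mapsto-f$ acts as a half-turn. So it has Krasnosel'skii genus $2$.

The function $\Phi|_M$ satisfies the Palais--Smale condition at every level $c>0$. Indeed, let $f_\nu$ be a Palais--Smale sequence at this level that converges weakly to $f$. Then $\Phi'(f_\nu)$ converges in norm, and $\Phi'(f_\nu)-qc\,|f_\nu|^{p-2}f_\nu\to0$ in $(L_p^0)^*$. Testing with $f_\nu-f$, we get $\int_\T|f_\nu|^{p-2}f_\nu f\to1$. Hence $\|f\|_p=1$, and $f_\nu\to f$ by uniform convexity.

Put $\beta_j=\sup_F\min_F\Phi>0$, where $F$ runs over the compact symmetric subsets of $M$ of genus at least $j$. By the Lusternik--Schnirelmann theorem, see \cite{Sz} or \cite[Chapter 44]{Ze}, each $\beta_j$ is a critical value, and if $\beta_j=\dots=\beta_{j+k}$ then the critical set at this level has genus at least $k+1$. Thus no value occurs more than twice among $\beta_1\ge\dots\ge\beta_{2n-1}$. Therefore
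$$\beta_{2n-1}\le(n^r\Lambda_*)^{-q}.$$

Let now $E\subset W^r_p(\T)$ be any subspace of dimension $2n$. By the Borsuk--Ulam theorem the compact set
$$\Bigl\{u\in E:\ \|u\|_q=1,\ \int_\T\psi(u)=0\Bigr\}$$
has genus at least $2n-1$. It contains no constant. Its image in $M$ under the odd continuous map $u\mapsto u^{(r)}/\|u^{(r)}\|_p$ also has genus at least $2n-1$, and $\Phi$ takes the value $R(u)^{-q}$ at the image of $u$. Hence $R(u)^{-q}\le\beta_{2n-1}$ for some nonconstant $u\in E$. This gives $b_{2n-1}\le n^{-r}\Lambda_*^{-1}$ and completes the proof. \qed

\end{document}
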